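\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Stacks, Queues, and Random 2-Lifts}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Stacks, Queues, and Random 2-Lifts}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{twin-width, stack number, queue number, mixed page number, random lifts}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb}

\newtheorem*{restated}{\restatedtitle}
\newcommand{\restatedtitle}{}
\newenvironment{reptheorem}[1]
  {\renewcommand{\restatedtitle}{Theorem~\ref{#1}}\begin{restated}}
  {\end{restated}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mpn}{mpn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\avg}{avg}

\begin{document}

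\maketitle

\begin{abstract}
  The cubic graphs obtained from $K_4$ by repeatedly taking 2-lifts have twin-width at most~6.
  We prove that if the lifts are random, then with high probability every linear layout of the resulting $n$-vertex graph needs $n^{\Omega(1/\log\log n)}$ pages, even when each page may be either a stack or a queue.
  This confirms the prediction of Bonnet, Geniet, Kim, Thomass\'e, and Watrigant that these graphs have unbounded stack number and unbounded queue number.
  It also shows that bounded twin-width does not imply bounded mixed page number, already among cubic graphs.

  On the way, we show that the longest increasing subsequence of a random automorphism of a binary tree is polynomially shorter than the number of leaves, for any fixed orders on the leaves.
  We leave open whether the factor $\log\log n$ can be removed.
\end{abstract}

\section{Introduction}\label{sec:intro}

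A \emph{linear layout}\footnote{All the definitions are in~\cref{sec:prelim}.} of a graph orders its vertices and partitions its edges into pages.
A page is a \emph{stack} if no two of its edges cross, and a \emph{queue} if no two of its edges are nested.
The \emph{stack number} and the \emph{queue number} are the least numbers of pages in a layout with only stacks and with only queues, respectively.
The \emph{mixed page number}, denoted by $\mpn$, allows both kinds of pages, and is thus at most either of them~\cite{HLR92,HR92,Alam22}.

Bonnet, Geniet, Kim, Thomass\'e, and Watrigant~\cite{tww2} proved that classes of bounded stack number or bounded queue number have bounded twin-width.
They expected sparse classes of bounded twin-width to be more general, and put forward a candidate: the graphs built from $K_4$ by iterating random 2-lifts, the operation that underlies the expanders of Bilu and Linial~\cite{BL06}.
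These graphs are cubic and have twin-width at most~6~\cite[Section~5]{tww2}, and the prediction was that their stack and queue numbers are unbounded.
The comparison with queue number was raised again in~\cite{DEHMW22}, and in the setting of bounded degree in~\cite{tww7}.

Two separations have been found since.
Dujmovi\'c, Eppstein, Hickingbotham, Morin, and Wood~\cite{DEHMW22} constructed graphs with four queues and unbounded stack number, and a recent preprint~\cite{QS26} constructs graphs with three stacks and unbounded queue number.
In each case the twin-width is bounded \emph{because} there is a layout of the other kind.
Both families thus have bounded mixed page number, and neither settles the case of random lifts.

We prove the prediction, with an almost polynomial bound that holds for stacks and queues used together.

\begin{theorem}\label{thm:main}
  There is a constant $c_0>0$ with the following property.
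  Let $G_0$ be a fixed graph of minimum degree at least~3, and let $G_{i+1}$ be a random 2-lift of $G_i$ for every $i \geq 0$.
  Then with probability tending to~1 as $H \to \infty$,
  \[ \mpn(G_H) \geq n^{c_0/\log\log n}, \qquad \text{where } n=|V(G_H)|. \]
\end{theorem}

Taking $G_0=K_4$, we get the following separation.

\begin{corollary}\label{cor:tww}
  For infinitely many $n$, there is a cubic $n$-vertex graph of twin-width at most~6 whose stack number, queue number, and mixed page number are all $n^{\Omega(1/\log\log n)}$.
\end{corollary}

Random regular graphs are shown to need many pages by counting~\cite{Malitz94,Wood08}.
This does not work here: $G_H$ is described by $O(n)$ random bits, and $2^{O(n)}$ is also the number of unlabeled graphs having a layout with a fixed number of pages.
Besides, most of these bits belong to the last few lifts, whereas a vertex order has no reason to keep together the two copies of a vertex.

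We instead use the randomness of all the lifts.
Lifting a closed walk through $h$ successive 2-lifts gives an automorphism of the complete binary tree $T_h$ of depth~$h$.
If the lifted graph has a layout with few pages and the walk is short, this automorphism is what we call \emph{$(K,w)$-tame}: it splits into $K$ pieces, each of which is increasing up to $w$ rounds of reversals.
\Cref{thm:main} then reduces to the next statement.

\begin{theorem}\label{thm:core}
  There are constants $c,C>0$ with the following property.
  Take $\lceil h^C \rceil$ independent random automorphisms of $T_h$.
  With probability tending to~1 as $h \to \infty$, no linear order on the leaves makes all of them $(2^{ch},\log^2 h)$-tame.
\end{theorem}

The difficulty in \cref{thm:core} is that the order is chosen after the automorphisms.
We first treat orders that are chosen before.

\begin{theorem}\label{thm:lis}
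  There is a constant $\beta>0$ such that, for every $d$ and every two linear orders on the leaves of $T_d$, the largest increasing set of a random automorphism of $T_d$ has expected size at most $2 \cdot 2^{(1-\beta)d}$.
\end{theorem}

To go from \cref{thm:lis} to \cref{thm:core}, we view an automorphism as a permutation matrix, which we divide recursively into rectangles.
Each division makes the rectangles lighter by a factor of at least $2^L$, for some $L=\Theta(\log h)$.
For a tame permutation, close to $h/L$ successive divisions are \emph{good}, in that the new rectangles line up along few monotone chains.
We then climb the tree from the leaves to the root, replacing the action of the automorphism below the current level by its average.
We show that $B$ levels can be climbed, with almost no change to the masses of the rectangles, at the price of undoing one good division.
Thanks to \cref{thm:lis}, the number $B$ can exceed $L$ by a constant factor.
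We thus reach the root without running out of good divisions, which is absurd since the average of the whole automorphism has no monotone structure.

\medskip

\textbf{Perspectives.}
Cubic graphs have stack number $O(\sqrt n)$~\cite{Malitz94}, so \cref{thm:main} is optimal up to a factor $O(\log\log n)$ in the exponent.
We do not know whether the mixed page number of $G_H$ is polynomial.
The loss occurs in a single place: \cref{thm:core} requires polylogarithmically many automorphisms, and collecting them takes walks of length $\Theta(\log\log n)$.

Our theorem is about uniformly random lifts, and says nothing of a particular deterministic choice.
Does every sequence of expanders obtained by iterated 2-lifts, such as the Ramanujan graphs of~\cite{MSS15}, have unbounded mixed page number?
Our method also leaves open whether some group has finite twin-width and infinite queue number~\cite{tww7}.

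\medskip

\textbf{Related work.}
For the stack number alone, a polynomial lower bound is known on other graphs of bounded degree and twin-width, namely the strong products of three paths~\cite{EHMNSW24}.
These have bounded queue number.
When both orders are lexicographic, the increasing subsequences in \cref{thm:lis} were studied by Peca-Medlin and Zhong~\cite{PZ24}; the point of our theorem is that the orders are arbitrary.

Several of our tools are classical.
Composing pages along a path is how layouts of subdivisions are analyzed~\cite{DW05}.
The way we open short closed walks is in the spirit of Ab\'ert and Vir\'ag~\cite{AV05}.
Our recursive division is a variant of $k$-d trees~\cite{Bentley75}, and we study it by spreading a bounded amount of entropy over many scales, as is common in fractal geometry; see for instance~\cite{Hochman14}.
The sampling in \cref{lem:overloaded} is coordinated, as in min-wise hashing~\cite{Broder97}.

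\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are in base~2.
A \emph{dyadic interval} is a set of integers of the form $\{i2^t,\dots,(i+1)2^t-1\}$, and a \emph{dyadic rectangle} is a product of two dyadic intervals.

\subsection{Linear layouts and twin-width}

Let $\prec$ be a linear order on the vertices of a graph.
Two edges $uv$ and $xy$ \emph{cross} if $u \prec x \prec v \prec y$, and are \emph{nested} if $u \prec x \prec y \prec v$.
A \emph{$k$-page layout} is such an order together with a partition of the edges into $k$ sets, each of which has no crossing pair or has no nested pair.
The least $k$ for which $G$ has a $k$-page layout is $\mpn(G)$.

Twin-width was introduced in~\cite{tww1}.
We only need it for \cref{cor:tww}, through the result of~\cite[Section~5]{tww2} that every graph obtained from $K_4$ by a sequence of 2-lifts has twin-width at most~6.

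\subsection{Lifts and tree automorphisms}\label{sec:lifts}

A \emph{2-lift} of $G$ has vertex set $V(G) \times \{0,1\}$.
Every edge $uv$ of $G$ has a \emph{sign} $\sigma \in \{0,1\}$, and gives rise to the two edges $(u,i)(v,i \oplus \sigma)$ for $i \in \{0,1\}$.
The lift is \emph{random} if the signs are independent and uniform.

The nodes of $T_h$ are the binary words of length at most $h$, and the \emph{level} of a node is its length.
An automorphism $\varphi$ of $T_h$ is given by one \emph{swap bit} $\sigma_u$ per internal node $u$, through the rule $\varphi(ui)=\varphi(u)(i \oplus \sigma_u)$ for $i \in \{0,1\}$.
A \emph{random automorphism} is a uniform one; equivalently, its swap bits are independent and uniform.
It sends each node to a uniform node of the same level.
Given its action on level $j$, the maps that it induces from the subtree at $u$ to the subtree at $\varphi(u)$, for $u$ of level $j$, are independent random automorphisms of $T_{h-j}$.

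In the setting of \cref{thm:main}, the vertex set of $G_{j+h}$ is $V(G_j) \times \{0,1\}^h$.
We call $\{u\} \times \{0,1\}^h$ the \emph{fiber} of $u$, and identify it with the leaves of $T_h$.
An oriented edge $uv$ of $G_j$ lifts to a bijection from the fiber of $u$ to the fiber of $v$.
This bijection is an automorphism of $T_h$, whose swap bits are the signs of the copies of $uv$.
Hence, given $G_j$ and an orientation of it, the edges carry independent random automorphisms.
A walk carries the composition of the automorphisms of its edges, or of their inverses for the edges that it traverses backward.

\subsection{Monotone sets and tame permutations}

Let $g$ be a bijection between two linearly ordered sets.
It \emph{reverses} two elements if their images come in the opposite order.
A subset of the domain is \emph{increasing} if none of its pairs is reversed, \emph{decreasing} if all are, and \emph{monotone} in either case.

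We say that $g$ is \emph{$(K,w)$-tame} if its domain can be partitioned into at most $K$ \emph{pieces}, each equipped with at most $w$ equivalence relations, so that the following holds.
Two distinct elements of a piece are reversed by $g$ if and only if they are equivalent for an odd number of the relations of this piece.

\subsection{Entropy and tail bounds}

We write $\Ent$ for Shannon entropy and $I$ for mutual information.
If $(Y,Z)$ has law $p$, then for every $s>0$,
\begin{equation}\label{eq:info}
  \Pr\big[\,p(Z \mid Y) > 2^s p(Z)\,\big] \leq \frac{I(Y;Z)+1}{s}.
\end{equation}
Indeed, $\log (p(Z \mid Y)/p(Z))$ has mean $I(Y;Z)$ and its negative part has mean at most $(\log e)/e<1$, so Markov's inequality applies to its positive part.

Besides Hoeffding's inequality, we use the following consequence of Bernstein's inequality.
If $X$ is a sum of independent variables with values in $[0,b]$, and $\E X \leq X_0 \leq W$, then for every $\delta \in (0,1]$,
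\begin{equation}\label{eq:bernstein}
  \Pr[X \geq X_0+\delta W] \leq \exp\big(-\delta^2W/(3b)\big).
\end{equation}

\subsection{Outline}

\Cref{sec:reduction} derives \cref{thm:main} from \cref{thm:core}, and \cref{sec:lis} proves \cref{thm:lis}.
The remaining sections prove \cref{thm:core}.
In \cref{sec:division} we divide a tame permutation into rectangles.
In \cref{sec:random} we establish two properties of random automorphisms that hold for all orders at once.
We combine these ingredients in \cref{sec:climb}.

\section{From layouts to tame automorphisms}\label{sec:reduction}

We start by finding many independent short closed walks in an early lift.

\begin{lemma}\label{lem:cycles}
  In the setting of \cref{thm:main}, let $\rho \geq 2$ and $j=16\rho$.
  With probability at least $1-2^{-\rho}$, the graph $G_j$ contains a rooted tree $S$ of depth at most $\rho+4\log|V(G_j)|+1$, and at least $2^{\rho-2}$ edges that are not in $S$ but have both endpoints in $S$.
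\end{lemma}
\begin{proof}
  Fix $v_0 \in V(G_0)$, set $v_{i+1}=(v_i,0)$, and fix $2^\rho$ non-backtracking walks of length $\rho$ starting at $v_0$.
  Consider two of them, and let $P$ be the tree of their prefixes, which has at most $2\rho+1$ vertices.
  Lifting the two walks from $v_i$ gives a map $f_i \colon P \to G_i$ that sends paths to non-backtracking walks.
  Vertices with distinct images under $f_i$ have distinct images under $f_{i+1}$.

  If $f_i$ is not injective, take a shortest non-trivial path of $P$ whose ends have the same image.
  Its image is a cycle of $G_i$.
  With probability $1/2$, the signs along this cycle have an odd sum, and then $f_{i+1}$ separates the two ends.
  Thus, until the map is injective, each lift enlarges its image with conditional probability at least $1/2$, and this can happen at most $2\rho$ times.
  By Hoeffding's inequality, $f_j$ fails to be injective with probability at most $e^{-9j/32}=e^{-4.5\rho}$.
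  There are fewer than $4^\rho$ pairs of walks, so with probability at least $1-2^{-\rho}$ all the lifted walks have distinct ends.

  Assume this is the case, and let $b_t$ be the size of the ball of radius $t$ around $v_j$.
  Then $b_\rho \geq 2^\rho$.
  As $(5/4)^4>2$, there is a $t$ with $\rho \leq t \leq \rho+4\log|V(G_j)|$ and $b_{t+1} \leq 5b_t/4$.
  Let $S$ be a breadth-first search tree of the ball of radius $t+1$.
  This ball spans at least $3b_t/2$ edges, and fewer than $5b_t/4$ of them are in $S$.
\end{proof}

\begin{lemma}\label{lem:tame}
  Suppose that $G_{j+h}$ has $n$ vertices and a $k$-page layout, and order each fiber as in this layout.
  Then the automorphism carried by a closed walk of length at most $w$ in $G_j$ is $\big((2k(\log n+1))^w,w\big)$-tame.
\end{lemma}
\begin{proof}
  Number the vertices from $0$ to $n-1$ along the layout.
  Consider one step of the walk, from $u$ to $v$.
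  For $x$ in the fiber of $u$, let $\hat x$ be its neighbor in the fiber of $v$, and let $J(x)$ be the smallest dyadic interval containing $x$ and $\hat x$.
  The \emph{type} of $x$ records the page of $x\hat x$, whether $x<\hat x$, and the length of $J(x)$.
  There are at most $2k(\log n+1)$ types.

  Let $x \neq x'$ have the same type, and note that $x,x',\hat x,\hat x'$ are distinct.
  If the page is a queue, the step does not reverse $x$ and $x'$, as otherwise the two edges would be nested.
  Suppose that the page is a stack.
  If $J(x) \neq J(x')$, these intervals are disjoint and the step does not reverse $x$ and $x'$.
  If $J(x)=J(x')$, then $x,x'$ are in one half of this interval and $\hat x,\hat x'$ are in the other.
  The step then reverses $x$ and $x'$, as otherwise the two edges would cross.
  So among distinct vertices of one type, being reversed is the same as being equivalent for some equivalence relation, which is equality in the case of a queue.

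  Now group the vertices of the initial fiber according to the sequence of types seen along their lifted walks.
  These groups are the pieces.
  Each step gives one equivalence relation on each piece, and a pair is reversed by the whole walk exactly when it is reversed by an odd number of steps.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, assuming \cref{thm:core}]
  Let $\rho=\lceil C \log H \rceil+2$, $j=16\rho$, and $h=H-j$.
  With probability $1-o(1)$ the conclusion of \cref{lem:cycles} holds; we condition on such a graph $G_j$.
  Choose $\lceil h^C \rceil \leq 2^{\rho-2}$ of the edges outside $S$, and complete each of them within $S$ to a closed walk based at the root.
  For $H$ large, these walks have length at most $w=C_1\log H \leq \log^2 h$, where $C_1$ is an absolute constant.

  Each walk traverses exactly once an edge that no other walk uses.
  Conditioning on the automorphisms of the edges of $S$, we see that the walks carry independent random automorphisms of $T_h$.
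  By \cref{thm:core,lem:tame}, with probability $1-o(1)$ the number $k=\mpn(G_H)$ satisfies
  \[ w \log\big(2k(\log n+1)\big) > ch. \]
  Since $h$ and $\log n$ are both $(1+o(1))H$, this gives $\log k \geq (c/C_1-o(1))\log n/\log\log n$.
\end{proof}

\section{Monotone sets of a random automorphism}\label{sec:lis}

In this section, the leaves have two fixed orders, one used in the domain and the other in the range.

\begin{reptheorem}{thm:lis}
  There is a constant $\beta>0$ such that, for every $d$ and every two linear orders on the leaves of $T_d$, the largest increasing set of a random automorphism of $T_d$ has expected size at most $2 \cdot 2^{(1-\beta)d}$.
\end{reptheorem}
\begin{proof}
  We first fix the constants.
  The function $\psi(x)=1+0.9(x-1)-x^{0.9}$ is convex and non-negative on $[0,\infty)$, and it decreases on $[0,1]$ to $\psi(1)=0$.
  Set $\eta=\psi(0.995)>0$.
  Choose an integer $t_0 \geq 1$ with $\sum_{t \geq t_0}2^{-t/18} \leq 1000^{-10/9}$, and then $\beta \in (0,1/20]$ with
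  $2^{\beta t_0} \leq \min\{1.05,\,1/(1-\eta)\}$.

  Let $\varphi$ be the random automorphism.
  For sets of leaves $A,A'$, let $\Lambda(A,A')$ be the largest size of an increasing subset of $A \cap \varphi^{-1}(A')$.
  Write $\alpha=|A|/2^d$ and $\alpha'=|A'|/2^d$.
  We prove by induction on $d$, for all orders and all $A,A'$, that
  \begin{equation}\label{eq:lis}
    \E\,\Lambda(A,A') \leq \Phi_d(\alpha,\alpha') := 2 \cdot 2^{(1-\beta)d}(\alpha\alpha')^{0.9}.
  \end{equation}
  The theorem is the case $\alpha=\alpha'=1$.

  We always have $\E\,\Lambda(A,A') \leq 2^d\alpha\alpha'$.
  This implies~\eqref{eq:lis} whenever $2^{\beta d}(\alpha\alpha')^{0.1} \leq 2$, and in particular if $d \leq t_0$ or $\min\{|A|,|A'|\} \leq 100$.
  We assume that neither holds, and write $\Phi$ for $\Phi_d(\alpha,\alpha')$.

  For a node $u$, let $\alpha_u$ and $\alpha'_u$ be the densities of $A$ and $A'$ among the leaves below $u$.
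  If $u$ has level $t \geq 1$, the induction hypothesis says the following: given $\varphi(u)$, the largest increasing subset of $A \cap \varphi^{-1}(A')$ that lies below $u$ has expected size at most $\Phi_{d-t}(\alpha_u,\alpha'_{\varphi(u)})$.
  For $u$ of level $t_0$, set $x_u=\alpha_u/\alpha$ and $y_u=\alpha'_u/\alpha'$.
  We denote by $\avg$ the average over the nodes of level $t_0$, so that $\avg x_u=\avg y_u=1$.

  \medskip\noindent\emph{Case 1: $\avg|x_u-1| \geq 0.01$ or $\avg|y_u-1| \geq 0.01$.}
  Say the former holds.
  Then $\avg\min\{x_u,1\} \leq 0.995$, so $\avg x_u^{0.9}=1-\avg\psi(x_u) \leq 1-\eta$ by Jensen's inequality.
  Also $\avg y_u^{0.9} \leq 1$.
  Summing over the nodes of level $t_0$, we get
  \[ \E\,\Lambda(A,A') \leq 2^{\beta t_0}\,\Phi \cdot \avg x_u^{0.9} \cdot \avg y_u^{0.9} \leq \Phi. \]

  \medskip\noindent\emph{Case 2: both averages are less than $0.01$.}
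  Split $A$ into an initial half $A_1$ and a final half $A_2$ in the first order, with sizes differing by at most one.
  Split $A'$ likewise in the second order, and set $\Lambda_{ik}=\Lambda(A_i,A'_k)$.
  An increasing set cannot meet both $A_1 \cap \varphi^{-1}(A'_2)$ and $A_2 \cap \varphi^{-1}(A'_1)$, so
  \begin{equation}\label{eq:split}
    \Lambda(A,A') \leq \Lambda_{11}+\Lambda_{22}+\max\{\Lambda_{12},\Lambda_{21}\}.
  \end{equation}
  Let $\bar\Lambda_{ik}$ be the expectation of $\Lambda_{ik}$ given the action of $\varphi$ on level $t_0$.

  We claim that $\E|\Lambda_{ik}-\bar\Lambda_{ik}| \leq \Phi/1000$.
  Reveal the remaining swap bits one at a time, by increasing level, and consider the Doob martingale of $\Lambda_{ik}$.
  The bit of a node $u$ of level $t$ only affects the leaves below $u$, and ignoring those leaves decreases $\Lambda_{ik}$ by at most the size of a largest increasing subset of $A \cap \varphi^{-1}(A')$ below $u$.
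  So the martingale difference at $u$ is a uniform sign times a quantity that is determined by the earlier bits and is at most $\Phi_{d-t}(\alpha_u,\alpha'_{\varphi(u)})$.
  For $p=10/9$, we have $|x+y|^p+|x-y|^p \leq 2|x|^p+2|y|^p$ for all reals $x,y$.
  Applying this at each step, as in~\cite{BE65}, and using $0.9p=1$, we get
  \[
    \E|\Lambda_{ik}-\bar\Lambda_{ik}|^p
    \leq \sum_{t=t_0}^{d-1} 2^t\big(2 \cdot 2^{(1-\beta)(d-t)}\big)^p\alpha\alpha'
    \leq \Phi^p \sum_{t \geq t_0}2^{-t/18}
    \leq (\Phi/1000)^p,
  \]
  since $p(1-\beta) \geq 19/18$.
  This proves the claim.

  Write $x_u=x^1_u+x^2_u$ and $y_u=y^1_u+y^2_u$ according to the halves, and set $Q_{ik}=\avg x^i_uy^k_{\varphi(u)}$.
  The four numbers $\avg x^i_u$ and $\avg y^k_u$ are within $0.005$ of $1/2$.
  Hence $\E Q_{12} \geq 0.495^2>0.245$.
  Moreover,
  \[ Q_{12}-Q_{21}=\avg x^1_u(y_{\varphi(u)}-1)-\avg (x_u-1)y^1_{\varphi(u)}+\avg x^1_u-\avg y^1_u, \]
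  so $\E|Q_{12}-Q_{21}| \leq 2 \cdot 0.505 \cdot 0.01+0.01<0.021$.
  It follows that $\E\min\{Q_{12},Q_{21}\} \geq 0.2$.
  As the four $Q_{ik}$ have total expectation~1, the variable $Q=Q_{11}+Q_{22}+\max\{Q_{12},Q_{21}\}$ satisfies $\E Q \leq 0.8$.

  By induction and concavity, $\bar\Lambda_{ik} \leq 2^{\beta t_0}\Phi\, Q_{ik}^{0.9}$.
  Thus $\bar\Lambda_{11}+\bar\Lambda_{22}+\max\{\bar\Lambda_{12},\bar\Lambda_{21}\}$ is at most $2^{\beta t_0}\Phi \cdot 3^{0.1}Q^{0.9}$.
  With~\eqref{eq:split} and the claim, we conclude that
  \[ \E\,\Lambda(A,A') \leq \big(1.05 \cdot 3^{0.1} \cdot 0.8^{0.9}+0.004\big)\Phi \leq \Phi. \qedhere \]
\end{proof}

For the rest of the paper, we fix $\eps \in (0,\beta/3]$ such that $1/\eps$ is an integer.

\begin{corollary}\label{cor:tail}
  Let $d$ be even and large enough, and $m=2^d$.
  For any two linear orders on the leaves of $T_d$, a random automorphism has a monotone set of size at least $m^{1-\eps}$ with probability at most $\exp(-m^{1/3})$.
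\end{corollary}
\begin{proof}
  Condition on the action on level $d/2$.
  The size of a largest increasing set is at most the sum of the corresponding sizes below the $\sqrt m$ nodes of this level.
  These are independent and at most $\sqrt m$, and by \cref{thm:lis} their sum has mean at most $2m^{1-\beta/2}$.
  By Hoeffding's inequality, the sum exceeds $3m^{1-\beta/2}<m^{1-\eps}$ with probability at most $\exp(-2m^{1/2-\beta})$.
  Reversing the second order gives the same bound for decreasing sets.
\end{proof}

\section{Dividing a tame permutation}\label{sec:division}

We now fix the parameters for the proof of \cref{thm:core}.
Let $\lambda=56/\eps$, which is an even integer.
Let $s$ be a large integer, and set
\[
  M=2^s, \qquad L=\lambda s, \qquad B=(\lambda+16)s, \qquad m=2^B=M^{\lambda+16}, \qquad r=m^3.
\]
Let $h$ be a multiple of $B$ with $M/4 \leq h<M$.
From here on, $o(\cdot)$ refers to $s \to \infty$, and all inequalities are claimed for $s$ large enough.

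Given a linear order on the leaves of $T_h$, we identify the leaves with their \emph{positions} $0,\dots,2^h-1$.
The \emph{points} of a permutation $g$ of the leaves are the pairs $(x,g(x))$.
We denote by $\theta_g$ the uniform probability measure on these points.

\subsection{Cells and chains}

We define a rooted tree of dyadic rectangles, called the \emph{cells} of $g$.
The root is the whole square.
A cell with fewer than $2^L$ points is \emph{terminal}, and has no children.
Let $z=a \times b$ be a non-terminal cell.
Its \emph{rows} are the maximal dyadic intervals $a' \subseteq a$ with $\theta_g(a' \times b) \leq 2^{-L}\theta_g(z)$.
Its \emph{columns} are the maximal dyadic intervals $b' \subseteq b$ with $\theta_g(a \times b') \leq 2^{-L}\theta_g(z)$.
Singletons satisfy these conditions, so the rows partition $a$ and the columns partition $b$.
The children of $z$ are the products of a row and a column that contain a point.

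Each row is one half of a dyadic interval violating the condition, and there are fewer than $2^L$ such intervals of each length.
Hence $z$ has at most $R:=2^{L+1}M$ rows, and likewise at most $R$ columns.
A child has at most a fraction $2^{-L}$ of the points of its parent, so the tree has depth at most $t^*:=\lfloor h/L \rfloor$.
Cells of equal depth are disjoint.
In particular, each element of the square lies in at most $M$ cells.

Two children of $z$ in different rows and different columns are \emph{concordant} if their rows and their columns come in the same order, and \emph{discordant} otherwise.
A set of children is a \emph{staircase} if it has no discordant pair or has no concordant pair.
A staircase has fewer than $2R$ members.
A \emph{chain} is a staircase in which no two members share a row or a column.

\subsection{Good cells}

\begin{lemma}\label{lem:good}
  Let $g$ be $(2^{h/\lambda^2},s^2)$-tame.
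  Then some of its non-root cells can be declared \emph{good} so that:
  \begin{enumerate}
    \item\label{it:chains} the good children of each cell can be partitioned into at most $2M^7$ chains, and
    \item\label{it:many} at least half of the points lie in at least $h/B$ good cells each.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Set $w=s^2$ and $\tau=1/(wR^2M)$.
  We identify $x$ with the point $(x,g(x))$, and take $x$ uniformly at random.
  For $0 \leq t \leq t^*$, let $Z_t$ be the cell of depth $t$ containing $x$, or its terminal cell if that one has smaller depth.
  \emph{Step $t$} goes from $Z_t$ to $Z_{t+1}$, and is \emph{active} if $Z_t$ is not terminal.

  \medskip\noindent\emph{Teams.}
  For each $t$ we partition the points into \emph{teams}, and denote by $Y_t$ the team of $x$.
  A team lies within one piece, and its members have the same $Z_t$.
  Some relations of the piece are \emph{frozen} for the team, and all the members are equivalent for each frozen relation.
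  At time~0, the teams are the pieces and nothing is frozen.

  An inactive step changes nothing.
  At an active step $t$, we call $x$ \emph{restless} if, for some unfrozen relation, the class of $x$ contains more than $\tau|Y_t|$ members of $Y_t$.
  The \emph{tag} of $x$ is then the first such relation, together with this class.
  Otherwise $x$ is \emph{calm} and has the empty tag.
  The team $Y_{t+1}$ consists of the members of $Y_t$ with the same tag and the same $Z_{t+1}$ as $x$, and the relation of the tag, if any, becomes frozen.
  A point is restless at most $w$ times, and at most $w/\tau$ non-empty tags occur in a team.

  At an active step, let $\Gamma(Y_t)$ be the set of children of $Z_t$ that contain more than $w\tau|Y_t|$ calm members of $Y_t$.
  We claim that it is a staircase.
  A calm member is equivalent, for some unfrozen relation, to at most $w\tau|Y_t|$ members of $Y_t$.
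  So any two children in $\Gamma(Y_t)$ contain members $x'$ and $x''$, respectively, that are not equivalent for any unfrozen relation.
  By tameness, $x'$ and $x''$ are reversed if and only if the number of frozen relations is odd.
  Hence $\Gamma(Y_t)$ has no discordant pair if this number is even, and no concordant pair if it is odd.

  Call an active step a \emph{miss} if $Z_{t+1} \notin \Gamma(Y_t)$.
  The probability that $x$ is calm and step $t$ is a miss is at most $R^2w\tau=1/M$.
  So the expected number of misses is at most $w+1$.

  \medskip\noindent\emph{Most steps are active.}
  Let $I_t=I(Y_t;Z_{t+1} \mid Z_t)$.
  Both $Y_t$ and $Z_{t+1}$ determine $Z_t$, so
  \[ I_t=\Ent(Y_t \mid Z_t)-\Ent(Y_t \mid Z_{t+1})=\Ent(Z_{t+1} \mid Z_t)-\Ent(Z_{t+1} \mid Y_t). \]
  As $Y_{t+1}$ is determined by $Y_t$, $Z_{t+1}$, and the tag,
  \[ \Ent(Y_{t+1} \mid Z_{t+1}) \leq \Ent(Y_t \mid Z_t)-I_t+1+\Pr[x \text{ is restless at step } t] \cdot \log(w/\tau). \]
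  Summing over $t$, and using $w\log(w/\tau)=O(s^3)$, we get
  \begin{equation}\label{eq:budget}
    \sum_t I_t \leq \frac{h}{\lambda^2}+t^*+w\log(w/\tau)=\Big(\frac{1}{\lambda^2}+o(1)\Big)h.
  \end{equation}

  Let $A$ be the number of active steps.
  The cell $Z_{t^*}$ is terminal, so $\Ent(Z_{t^*}) \geq h-L$.
  Given $Y_t$, an active step is described by one bit telling whether it is a miss, followed by one of fewer than $2R$ options if it is not, and one of at most $R^2$ options if it is.
  Therefore
  \[ h-L \leq \sum_t \Ent(Z_{t+1} \mid Z_t) \leq \sum_t I_t+(1+\log 2R)\,\E A+2(w+1)\log R. \]
  Since $1+\log 2R=(\lambda+1)s+3$, this and~\eqref{eq:budget} yield
  \begin{equation}\label{eq:active}
    \E A \geq \Big(1-\frac1\lambda-o(1)\Big)\frac hL.
  \end{equation}

  \medskip\noindent\emph{Choosing the good children.}
  Fix a non-terminal cell $z$ of depth $t$.
  In this paragraph and the next one, we condition on $Z_t=z$, and $p$ denotes the conditional law of $(Y_t,Z_{t+1})$.
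  Call a pair $(Y,z')$ \emph{typical} if $z' \in \Gamma(Y)$ and $p(z' \mid Y) \leq Mp(z')$.
  Let $f(z')$ be the probability that $(Y_t,Z_{t+1})$ is typical, given $Z_{t+1}=z'$.
  For each child $z'$,
  \[ \Pr[z' \in \Gamma(Y_t)] \geq \sum_{Y :\, (Y,z') \text{ typical}} p(Y \mid z')\,\frac{p(z')}{p(z' \mid Y)} \geq \frac{f(z')}{M}. \]
  Draw $M^2$ independent teams with the law of $Y_t$, and let $U$ be the union of their staircases.
  The expected mass of the typical pairs $(Y,z')$ with $z' \notin U$ is at most $\sum_{z'}p(z')f(z')e^{-Mf(z')} \leq 1/M$.
  Fix a draw for which this mass is at most $1/M$.

  We declare good the members $z'$ of $U$ with $p(z') \geq 2^{-L}M^{-5}$.
  The other members of $U$ have total mass at most $M^2 \cdot 2R \cdot 2^{-L}M^{-5} \leq 1/M$.
  Each row and each column has mass at most $2^{-L}$, so it contains at most $M^5$ good children.
  A greedy coloring thus splits the good members of each of the $M^2$ staircases into $2M^5$ chains.
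  This proves \cref{it:chains}.

  \medskip\noindent\emph{Counting good cells.}
  Apply~\eqref{eq:info} within each non-terminal cell.
  The expected number of active steps leading to a cell that is not good is at most
  \[ (w+1)+\frac{\sum_t I_t+t^*}{s}+\frac{2t^*}{M} \leq \Big(\frac1\lambda+o(1)\Big)\frac hL, \]
  by~\eqref{eq:budget} and $L=\lambda s$.
  With~\eqref{eq:active}, the number of good cells containing $x$ has mean at least $(1-4/\lambda)h/L$.
  This number never exceeds $h/L$.
  By Markov's inequality, with probability at least $1/2$ it is at least $(1-8/\lambda)h/L$, which is at least $h/B$ because $\lambda \geq 16$.
\end{proof}

\section{Two properties of random automorphisms}\label{sec:random}

Let $\mathcal G$ be an indexed family of $r$ independent random automorphisms of $T_h$.
The notations below depend on a linear order on the leaves.

For a node $u$, let $\mu_u$ be the uniform probability measure on the positions of the leaves below $u$.
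For $g \in \mathcal G$, a node $u$ of level $\ell$, and a rectangle $z=a \times b$, set
\[ \pi_g(u,z)=2^{-\ell}\mu_u(a)\,\mu_{g(u)}(b) \qquad\text{and}\qquad \pi_{g,\ell}(z)=\sum_{u \text{ of level } \ell}\pi_g(u,z). \]
Thus $\pi_{g,\ell}$ is the probability measure obtained from $\theta_g$ by averaging out the action of $g$ below level $\ell$.
In particular $\pi_{g,h}=\theta_g$.

Throughout this section, $j$ is one of $0,B,2B,\dots,h-B$, the node $u$ has level $j$, and $N=2^j$.
The \emph{heirs} of $u$ are its $m$ descendants of level $j+B$.
We set
\[ \hat\pi_g(u,z)=\sum_{v \text{ heir of } u}\pi_g(v,z). \]
Given the actions on level $j$, the maps $\varphi_{g,u}$ that the members $g$ of $\mathcal G$ induce from the heirs of $u$ to the heirs of $g(u)$ are independent random automorphisms of $T_B$.
Since $\mu_u$ is the average of $\mu_v$ over the heirs $v$ of $u$, we have
\begin{equation}\label{eq:hat}
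  \hat\pi_g(u,z) \leq m\,\pi_g(u,z).
\end{equation}
Also, if the measures $\mu_v$ are regarded as fixed, the mean of $\hat\pi_g(u,z)$ over $\varphi_{g,u}$ is $\pi_g(u,z)$.

The two lemmas of this section hold for all orders simultaneously.
In both proofs, we sample from the order a small amount of data per node, and take a union bound over this data.
This succeeds because the data of a node is shared by the $r$ automorphisms.

\subsection{Aligned triples are rare}

Let $a$ be an interval and $v$ a node with $\mu_v(a)>0$.
For $1 \leq i \leq M^{10}$, let $\xi_i(v,a)$ be the least $x \in a$ such that $\mu_v(a \cap [0,x]) \geq iM^{-10}\mu_v(a)$.
These quantiles have the following property:
\begin{equation}\label{eq:quantile}
  \text{every interval } a' \subseteq a \text{ with } \mu_v(a') \geq M^{-10}\mu_v(a) \text{ contains some } \xi_i(v,a).
\end{equation}
Let $\prec_{u,a,i}$ order the heirs $v$ of $u$ by increasing $\xi_i(v,a)$, with the heirs of zero $\mu_v(a)$ placed last, lexicographically.
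For a dyadic rectangle $z=a \times b$, we call the triple $(g,u,z)$ \emph{aligned} if, for some $i$ and $i'$, the map $\varphi_{g,u}$ has a monotone set of size at least $m^{1-\eps}$ for the orders $\prec_{u,a,i}$ and $\prec_{g(u),b,i'}$.

\begin{lemma}\label{lem:aligned}
  With probability $1-o(1)$, for every order on the leaves and every $j$,
  \[ \frac1r\sum_{(g,u,z) \text{ aligned}}\hat\pi_g(u,z) \leq \frac1M. \]
\end{lemma}
\begin{proof}
  Fix $j$, condition on the actions on level $j$, and set $\delta=1/(mM^3)$.
  A \emph{system} gives each node of level $j$ a source list and a target list, each made of $M^{10}$ linear orders on its heirs.
  A pair $(g,u)$ is \emph{bad} for the system if $\varphi_{g,u}$ has a monotone set of size at least $m^{1-\eps}$ for some source order of $u$ and some target order of $g(u)$.

  For a fixed system, the $rN$ pairs are bad independently.
  By \cref{cor:tail}, each is bad with probability at most $M^{20}\exp(-m^{1/3}) \leq \delta/(2e)$.
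  So at least $\delta rN$ of them are bad with probability at most $2^{-\delta rN}=2^{-Nm^2/M^3}$.
  There are $(m!)^{2NM^{10}} \leq 2^{NmM^{12}}$ systems, and $m \geq M^{16}$.
  Hence, except with probability $2^{-m}$, every system has fewer than $\delta rN$ bad pairs.
  With probability $1-o(1)$ this holds for every $j$, and we assume that it does.

  Now take any order on the leaves, and fix two lengths of dyadic intervals.
  Independently for each $u$, draw a dyadic interval $a_u$ of the first length and a dyadic interval $b_u$ of the second length, each with probability equal to its $\mu_u$-measure.
  The orders $\prec_{u,a_u,i}$ and $\prec_{u,b_u,i}$ form a system, for which $(g,u)$ is bad exactly when $(g,u,a_u \times b_{g(u)})$ is aligned.
  The expected fraction of bad pairs is therefore $\frac1r\sum\pi_g(u,z)$, summed over the aligned triples where $z$ has the chosen side lengths.
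  This quantity is thus at most $\delta$.
  We conclude by summing over the at most $M^2$ pairs of lengths, and using~\eqref{eq:hat}.
\end{proof}

\subsection{Overloaded rectangles are rare}

Our second lemma says that mass which is spread over many nodes of level $j$ survives the averaging.
Call a dyadic rectangle $z$ with $\theta_g(z)>0$ \emph{overloaded} for $g$ at level $j$ if
\[
  \pi_{g,j}(z) \leq \theta_g(z) \qquad\text{and}\qquad
  \sum_{u}\min\Big\{\hat\pi_g(u,z),\frac{\theta_g(z)}{M^{10}}\Big\} \geq \pi_{g,j}(z)+\frac{\theta_g(z)}{M}.
\]

\begin{lemma}\label{lem:overloaded}
  With probability $1-o(1)$, for every order on the leaves and every $j$,
  \[ \frac1r\sum_{g \in \mathcal G}\ \sum_{z \text{ overloaded for } g \text{ at level } j}\theta_g(z) \leq \frac1M. \]
\end{lemma}
\begin{proof}
  Fix $j$ and condition on the actions on level $j$.
  We show that an order violating the inequality yields a short certificate, and then that with high probability no certificate exists.

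  \medskip\noindent\emph{Extracting a certificate.}
  Suppose that some order violates the inequality.
  If $\mu_u(a)>0$, the \emph{rank} of $(u,a)$ is the integer $\kappa \in \{0,\dots,h\}$ with $2^{-\kappa-1}<\mu_u(a) \leq 2^{-\kappa}$.
  There are at most $M^2$ pairs of ranks.
  So if $z=a \times b$ is overloaded for $g$, there are ranks $\kappa,\kappa'$ for which the set
  \[ U(g,z)=\{u : (u,a) \text{ has rank } \kappa \text{ and } (g(u),b) \text{ has rank } \kappa'\} \]
  satisfies, with $\theta=\theta_g(z)$,
  \begin{align}
    \sum_{u \in U(g,z)}\pi_g(u,z) &\leq \theta, \label{eq:mean}\\
    \sum_{u \in U(g,z)}\min\{\hat\pi_g(u,z),\theta/M^{10}\} &\geq \sum_{u \in U(g,z)}\pi_g(u,z)+\theta/M^3. \label{eq:excess}
  \end{align}
  By pigeonhole, there is a set $\mathcal O$ of such pairs $(g,z)$, all with the same $\kappa,\kappa'$ and the same two side lengths, whose values $\theta_g(z)$ have sum $\Theta \geq r/M^5$.

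  Sample each dyadic interval of the first length with probability $2^{-\kappa}$, as a \emph{source}.
  Sample each dyadic interval of the second length with probability $2^{-\kappa'}$, as a \emph{target}.
  All these choices are independent.
  The \emph{source list} of $u$ consists of the sources $a$ such that $(u,a)$ has rank $\kappa$.
  Its \emph{target list} is defined likewise with the targets and $\kappa'$.
  A pair $(g,a \times b) \in \mathcal O$ is \emph{retained} if $a$ is a source and $b$ is a target.

  The size of each list is binomial with mean at most~2.
  So some list has more than $M$ entries with probability at most $2N \cdot 2^M/M! \leq 4^{-h}/2$.
  The sum of $\theta_g(z)$ over the retained pairs is at most $\Theta$, and its mean is $2^{-\kappa-\kappa'}\Theta \geq 4^{-h}\Theta$.
  Hence there is an outcome where every list has at most $M$ entries, and this sum is at least $2^{-\kappa-\kappa'}r/(2M^5)$.

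  The \emph{certificate} records:
  \begin{itemize}
    \item the ranks $\kappa$ and $\kappa'$;
    \item the $2N$ lists and, for each entry $a$ in a list of $u$, the $m$ numbers $\mu_v(a)$ where $v$ is an heir of $u$;
    \item the triple $(g,z,\theta_g(z))$ for each retained pair $(g,z)$, where $g$ is given by its index.
  \end{itemize}
  For a retained pair, the certificate determines $U(g,z)$.
  For $u \in U(g,z)$ it also determines $\pi_g(u,z)$, and it determines $\hat\pi_g(u,z)$ as a function of $\varphi_{g,u}$ alone.

  \medskip\noindent\emph{The union bound.}
  We now forget the order, and consider all arrays of numbers with this format.
  We only keep those that have the stated ranks and list sizes, satisfy~\eqref{eq:mean} for each recorded triple $(g,z,\theta)$, and have $\sum\theta \geq 2^{-\kappa-\kappa'}r/(2M^5)$.
  This collection does not depend on the maps $\varphi_{g,u}$.
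  We say that one of its members \emph{holds} if~\eqref{eq:excess} is true for all its triples.

  Every recorded mass is a multiple of $2^{-h}$ in $[0,1]$.
  Each mass, each interval, and each index of $\mathcal G$ can thus be written with $M$ bits.
  So there are at most $2^{5NmM^2+4Mk}$ certificates with $k$ triples.

  Fix one of them.
  For each of its triples $(g,z,\theta)$, set $\gamma(g,z)=\min\{\theta/M^{10},\ 2^{-\kappa-\kappa'}m/N\}$.
  Summing over the triples, define
  \[
    X=\sum_{(g,z,\theta)}\sum_{u \in U(g,z)}\frac{\min\{\hat\pi_g(u,z),\theta/M^{10}\}}{\gamma(g,z)}, \qquad
    X_0=\sum_{(g,z,\theta)}\sum_{u \in U(g,z)}\frac{\pi_g(u,z)}{\gamma(g,z)},
  \]
  and $W=\sum_{(g,z,\theta)}\theta/\gamma(g,z)$.
  By~\eqref{eq:hat} and the definition of ranks, each term of $X$ is at most~1.
  Each pair $(g,u)$ occurs in at most $M^2$ terms, because the lists have at most $M$ entries.
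  Grouping the terms by $(g,u)$ expresses $X$ as a sum of independent variables with values in $[0,M^2]$.
  Moreover $\E X \leq X_0 \leq W$, the second inequality being~\eqref{eq:mean}.

  If the certificate holds, then $X \geq X_0+W/M^3$.
  By~\eqref{eq:bernstein}, this has probability at most $\exp(-W/(3M^8))$.
  The two terms in the definition of $\gamma$ give, respectively,
  \[ W \geq kM^{10} \qquad\text{and}\qquad W \geq \frac{rN}{2mM^5}=\frac{Nm^2}{2M^5}. \]
  The probability that some certificate holds is therefore at most
  \[ \sum_{k \geq 1}2^{5NmM^2+4Mk}\exp\Big(-\frac{kM^2}{6}-\frac{Nm^2}{12M^{13}}\Big) \leq e^{-m}, \]
  as $m \geq M^{16}$.
  We finish with a union bound over the at most $M$ values of $j$.
\end{proof}

\section{Climbing the tree}\label{sec:climb}

We keep the parameters of \cref{sec:division}, and first prove \cref{thm:core} for them.

\begin{proposition}\label{prop:core}
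  If $\mathcal G$ satisfies the conclusions of \cref{lem:aligned,lem:overloaded}, then no order on the leaves makes every member of $\mathcal G$ $(2^{h/\lambda^2},s^2)$-tame.
\end{proposition}
\begin{proof}
  Suppose that there is such an order, and apply \cref{lem:good} to each $g \in \mathcal G$.
  Let $\mathcal Z^g_0$ contain only the root cell.
  For $k \geq 1$, let $\mathcal Z^g_k$ be the set of good cells that have exactly $k-1$ good proper ancestors.
  The cells of $\mathcal Z^g_k$ are pairwise disjoint, and each descends from a unique cell of $\mathcal Z^g_{k-1}$.
  For $0 \leq k \leq h/B$, define
  \[ O_k=\frac1r\sum_{g \in \mathcal G}\ \sum_{z \in \mathcal Z^g_k}\min\{\theta_g(z),\ \pi_{g,kB}(z)\}. \]
  Since $\pi_{g,h}=\theta_g$, \cref{it:many} of \cref{lem:good} gives $O_{h/B} \geq 1/2$.

  Fix $k \in \{1,\dots,h/B\}$, and let $j=(k-1)B$.
  We will construct numbers $\omega_g(u,z) \geq 0$, for $u$ of level $j$ and $z \in \mathcal Z^g_{k-1}$, such that
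  \begin{align}
    \omega_g(u,z) &\leq \hat\pi_g(u,z) \quad\text{and}\quad \textstyle\sum_u\omega_g(u,z) \leq \theta_g(z), \label{eq:dominated}\\
    \omega_g(u,z) &\leq \theta_g(z)/M^{10}, \label{eq:spread}\\
    \textstyle\frac1r\sum_{g,u,z}\omega_g(u,z) &\geq O_k-2/M. \label{eq:total}
  \end{align}

  \medskip\noindent\emph{Construction.}
  For each $z' \in \mathcal Z^g_k$, choose numbers $\nu_g(v,z') \in [0,\pi_g(v,z')]$, indexed by the nodes $v$ of level $kB$, whose sum is $\min\{\theta_g(z'),\pi_{g,kB}(z')\}$.
  Write $z'=a' \times b'$, let $y=a \times b$ be the parent cell of $z'$, and let $u$ be the ancestor of $v$ of level $j$.
  We reset $\nu_g(v,z')$ to zero in two situations:
  \begin{enumerate}
    \item the triple $(g,u,y)$ is aligned;
    \item $\mu_v(a')<M^{-10}\mu_v(a)$ or $\mu_{g(v)}(b')<M^{-10}\mu_{g(v)}(b)$.
  \end{enumerate}
  For fixed $(g,u,y)$, the first rule removes at most $\hat\pi_g(u,y)$.
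  By \cref{lem:aligned}, it removes at most $1/M$ in total, on average over $g$.

  The members of a chain have distinct rows and distinct columns.
  So for fixed $(g,v,y)$, the second rule removes at most $2M^{-10}\pi_g(v,y)$ from each chain of good children of $y$.
  There are at most $2M^7$ chains.
  Also $\sum_{v,y}\pi_g(v,y) \leq M$, since each element of the square lies in at most $M$ cells.
  The second rule thus removes at most $4/M^2 \leq 1/M$ for each $g$.

  Let $\omega_g(u,z)$ be the sum of the remaining $\nu_g(v,z')$ over the heirs $v$ of $u$ and the cells $z' \in \mathcal Z^g_k$ descending from $z$.
  We have just shown~\eqref{eq:total}, and~\eqref{eq:dominated} holds because these cells $z'$ are disjoint subsets of $z$.

  \medskip\noindent\emph{Proof of~\eqref{eq:spread}.}
  Fix $g$, $u$, and a cell $y=a \times b$.
  Say that a child $z' \in \mathcal Z^g_k$ of $y$ is \emph{touched} if $\nu_g(v,z')>0$ for some heir $v$ of $u$.
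  We claim that at most $M^{\lambda-11}$ children of $y$ are touched.

  Suppose not.
  For each touched child $z'$, choose such an heir $v$.
  By the second rule and~\eqref{eq:quantile}, there are indices $i,i'$ with
  \[ \big(\xi_i(v,a),\ \xi_{i'}(g(v),b)\big) \in z'. \]
  There are at most $2M^7$ chains and $M^{20}$ pairs of indices.
  Hence at least $M^{\lambda-39}$ touched children lie in one chain and have the same pair $(i,i')$.
  They are in distinct rows, so the heirs chosen for them are distinct.
  These heirs form a monotone set of $\varphi_{g,u}$ for the orders $\prec_{u,a,i}$ and $\prec_{g(u),b,i'}$.
  As $m^\eps \geq M^{\eps\lambda}=M^{56}$, we have $M^{\lambda-39}=m/M^{55} \geq m^{1-\eps}$.
  So $(g,u,y)$ is aligned, and by the first rule no child of $y$ is touched.
  This contradiction proves the claim.

  A touched child $z'$ contributes at most $\theta_g(z') \leq 2^{-L}\theta_g(y)=M^{-\lambda}\theta_g(y)$.
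  The children of $y$ thus contribute at most $\theta_g(y)/M^{11}$ altogether.
  The cells $y$ that contribute to $\omega_g(u,z)$ are $z$ and its descendants, and their $\theta_g$-masses add up to at most $M\theta_g(z)$.
  This proves~\eqref{eq:spread}.

  \medskip\noindent\emph{Conclusion.}
  Let $z \in \mathcal Z^g_{k-1}$ not be overloaded for $g$ at level $j$.
  Then~\eqref{eq:dominated} and~\eqref{eq:spread} give
  \[ \min\{\theta_g(z),\pi_{g,j}(z)\} \geq \sum_u\omega_g(u,z)-\frac{\theta_g(z)}{M}, \]
  whichever of the two conditions for being overloaded fails.
  By \cref{lem:overloaded} and~\eqref{eq:dominated}, the overloaded cells account for at most $1/M$ of the left-hand side of~\eqref{eq:total}.
  Hence $O_{k-1} \geq O_k-4/M$.
  This holds for every $k$, so
  \[ O_1 \geq \frac12-\frac{4h}{BM} \geq \frac12-\frac4B. \]
  On the other hand, for $k=1$ there is a single node $u$, and a single cell $z$ for each $g$.
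  Then~\eqref{eq:spread} and~\eqref{eq:total} give $O_1 \leq 2/M+M^{-10}$, a contradiction.
\end{proof}

It remains to lift the divisibility assumption on $h$.

\begin{reptheorem}{thm:core}
  There are constants $c,C>0$ with the following property.
  Take $\lceil h^C \rceil$ independent random automorphisms of $T_h$.
  With probability tending to~1 as $h \to \infty$, no linear order on the leaves makes all of them $(2^{ch},\log^2 h)$-tame.
\end{reptheorem}
\begin{proof}
  Set $c=1/(2\lambda^2)$ and $C=4(\lambda+16)$.
  Given a large $h$, let $s=\lceil\log h\rceil+1$, and define $M,L,B,m,r$ as in \cref{sec:division}.
  Then $2h \leq M<4h$, so $r \leq h^C$.
  Let $h'$ be the least multiple of $B$ with $h' \geq h$; it satisfies $M/4 \leq h'<M$.
  Keep $r$ of the automorphisms, and extend them with fresh swap bits to independent random automorphisms of $T_{h'}$.
  With probability $1-o(1)$, the extensions satisfy the conclusions of \cref{lem:aligned,lem:overloaded}.

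  Suppose that some order on the leaves of $T_h$ makes the original automorphisms $(2^{ch},\log^2h)$-tame.
  Order the leaves of $T_{h'}$ by their ancestors of level $h$, breaking ties arbitrarily.
  Group them according to the piece of this ancestor and to their last $h'-h$ letters.
  Two leaves of a group have distinct ancestors of level $h$, and they are reversed exactly when these ancestors are.
  So the extensions are $(2^{ch}m,s^2)$-tame.
  Since $2^{ch}m \leq 2^{h'/\lambda^2}$, this contradicts \cref{prop:core}.
\end{proof}

By \cref{sec:reduction}, this completes the proofs of \cref{thm:main,cor:tww}.

\end{document}
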